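\documentclass[aps,prd,onecolumn,amsmath,amssymb,eqsecnum]{revtex4}

\begin{document}

\title{RS1 Cosmology with a Dynamical Bulk:\\
Nonlinear Stability and the Fate of Dark Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the future evolution of the stabilized two-brane Randall-Sundrum
model from the five-dimensional equations, keeping the full backreaction and
all time derivatives. A suitable time slicing yields exact Friedmann and
Raychaudhuri equations. With them we prove that the known criterion for linear
stability implies nonlinear stability under spatially homogeneous, isotropic,
expanding perturbations. Every such solution that starts near the vacuum obeys
$3M^2H^2=\varrho+\mathcal C/a^3+O(H^3)$ for all time, where $\varrho$ is the
density of the brane matter and $\mathcal C\ge0$ is a constant. Dark radiation
is therefore absent to all orders in the bulk black hole mass. That mass does
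not simply cancel, however: it is converted into a pressureless component.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The two-brane Randall-Sundrum (RS1) model \cite{rs} explains the hierarchy of
mass scales geometrically, and its cosmology tests whether that geometry can
persist in an expanding universe. A brane moving through an AdS/Schwarzschild
(AdSS) bulk of mass parameter $\mu$ has a ``dark radiation'' term $\mu/R^4$ in
its Friedmann equation \cite{kraus,bdel}. It was soon asked \cite{cline}
whether this term survives when the brane separation is stabilized, as in the
Goldberger-Wise (GW) mechanism \cite{gw}.

Collins, Holman and Martin \cite{chm} studied the stabilized model in AdSS
coordinates. They recovered the standard Friedmann law and found that the term
linear in $\mu$ drops out. Their calculation is first order in the
backreaction, neglects time derivatives in the bulk, and holds the hierarchy
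at the minimum of its potential. It leaves an undetermined $O(\mu^2)$
remainder, and they posed the problem of going beyond perturbation theory.

Much else is known about stabilized RS1 cosmology. The Friedmann law has been
computed to first \cite{csaki,cf} and second \cite{cv} order in the brane
densities, for solutions in which the bulk follows the matter adiabatically.
Ref.~\cite{cv} also discusses dark radiation in that setting, and the response
to a change of brane tension was recently reexamined in \cite{lnr}. A necessary
and sufficient condition for linear stability was found in \cite{ls}, and
nonlinear evolution has been followed numerically \cite{branecode}. In
four-dimensional effective theories an oscillating radion redshifts as dust
\cite{ps,abd}, like any massive scalar \cite{turner}. To our knowledge, no
previous work controls the nonlinear five-dimensional evolution for all time.

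We supply that control here. The potentials are arbitrary apart from the linear
stability condition, and the radion and the whole tower of scalar Kaluza-Klein
modes may be excited. For all homogeneous, isotropic, spatially flat, expanding
data close enough to the vacuum, we show that the solution exists forever, that
the hierarchy stays within $O(H)$ of its vacuum value, and that
\begin{equation}\label{eq:intro}
 3M^2H^2=\varrho(a)+\frac{\mathcal C}{a^3}+O(H^3),\qquad \mathcal C\ge0 .
\end{equation}
Here $M$ is the reduced Planck mass, $a$ is the Einstein frame scale factor,
and the brane density $\varrho$ redshifts exactly as in four dimensions. For
dust and radiation the remainder is $O(a^{-9/2})$, so the coefficient of
$a^{-4}$ is exactly that of the radiation on the branes.

Section \ref{sec:setup} gives the field equations and describes the vacuum. In
section \ref{sec:exact} we choose the slicing and obtain cosmological equations
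that hold at any amplitude. Section \ref{sec:nonlinear} uses them to establish
stability and eq.~(\ref{eq:intro}), and then to find what becomes of $\mu$. We
conclude in section \ref{sec:concl}.

\section{RS1 with a Time-Dependent Bulk}\label{sec:setup}

\subsection{Field Equations and Junction Conditions}

In units $8\pi G_5=1$, the action on the orbifold $S^1/\mathbb Z_2$ is
\begin{equation}
 \int d^5x\sqrt{-g}\left[\tfrac12R-\tfrac12(\nabla\phi)^2-V(\phi)\right]
 +\sum_{i=0,1}\int d^4x\sqrt{-h_i}\,\left[-\lambda_i(\phi)+\mathcal L_i\right],
\end{equation}
together with the usual extrinsic curvature terms. The smooth potentials $V$
and $\lambda_i$ include the cosmological constant and the tensions, and
$\mathcal L_i$ does not depend on $\phi$. The general metric with flat,
homogeneous and isotropic three-spaces is
\begin{equation}
 ds^2=-N^2dt^2+b^2(dy+\beta\,dt)^2+r^2d\vec x^{\,2},\qquad r=e^A .
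\end{equation}
The UV brane ($i=0$) is at $y=0$ and the IR brane ($i=1$) is at $y=L$. We take
the slices orthogonal to the branes, so $\beta=0$ at both ends.

Write $\dot f=N^{-1}(\partial_t-\beta\partial_y)f$, $f'=b^{-1}\partial_yf$ and
$d\ell=b\,dy$. Subscripts $t$ and $\phi$ denote derivatives, and integrals run
over $0\le y\le L$. We also define
\begin{equation}
 K=\dot A,\qquad \kappa=\frac{b_t-\partial_y(b\beta)}{Nb},\qquad
 \Pi=\dot\phi,\qquad \gamma=\frac{N'}N-A' .
\end{equation}
For any function $f$,
\begin{equation}\label{eq:rules}
 (f')^{\displaystyle\cdot}=(\dot f)'+\frac{N'}{N}\dot f-\kappa f',\qquad
 \frac d{dt}\int f\,d\ell=\int N(\dot f+\kappa f)\,d\ell .
\end{equation}
The Einstein and scalar equations (see, {\it e.g.}, \cite{cf}) consist of two
constraints and three evolution equations,
\begin{align}
 3K(K+\kappa)-3A''-6A'^2&=\tfrac12\Pi^2+\tfrac12\phi'^2+V,\label{eq:ham}\\
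 K'+A'(K-\kappa)&=-\tfrac13\Pi\phi',\label{eq:mom}\\
 3\dot K+6K^2-3A'(2A'+\gamma)&=V-\tfrac12\Pi^2-\tfrac12\phi'^2,\label{eq:yy}\\
 2\dot K+\dot\kappa+\kappa(\kappa-K)+\Pi^2
   &=\frac{(Nr^3\gamma)'}{Nr^3},\label{eq:null}\\
 \dot\Pi+(3K+\kappa)\Pi&=\frac{(Nr^3\phi')'}{Nr^3}-V_\phi .\label{eq:kg}
\end{align}
With $s_0=1$ and $s_1=-1$, the junction conditions are
\begin{equation}\label{eq:junction}
 A'=-\frac{s_i}6(\lambda_i+\rho_i),\qquad
 \gamma=\frac{s_i}2(\rho_i+p_i),\qquad
 \phi'=\frac{s_i}2\lambda_{i,\phi}.
\end{equation}

The density $\rho_i$ and pressure $p_i$ are sums over finitely many separately
conserved fluids. A fluid $j$ on a brane with scale factor $R_i=r|_i$ has
\begin{equation}\label{eq:fluids}
 \rho_{(j)}=n_jR_i^{-3(1+\omega_j)},\qquad p_{(j)}=\omega_j\rho_{(j)},\qquad
 n_j\ge0,\quad -1\le\omega_j\le1,\quad \omega_j\ne-\tfrac13 .
\end{equation}
This includes a positive detuning of either tension, for which $\omega_j=-1$.
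Equations (\ref{eq:rules}) and (\ref{eq:mom}) give
$(A')^{\displaystyle\cdot}=K\gamma-\Pi\phi'/3$. The first junction condition is
therefore preserved in time by the other two and eq.~(\ref{eq:fluids}).

\subsection{The Stabilized Vacuum and the Black Hole Mass}

Suppose the model has a static vacuum $N=r=\bar\Omega(y)$, $b=1$,
$\phi=\bar\phi(y)$, normalized by $\bar\Omega(0)=1$. It satisfies
$A''=-\phi'^2/3$ and $6A'^2=\phi'^2/2-V$. If $\bar\phi'$ has no zeros we can
define a superpotential \cite{dfgk} by $A'=-W(\bar\phi)$, and then
\begin{equation}\label{eq:W}
 \bar\phi'=3W_\phi,\qquad V=\tfrac92W_\phi^2-6W^2 .
\end{equation}
Since $W_\phi\ne0$, the second equation extends $W$ smoothly a little beyond
the range of $\bar\phi$. By eq.~(\ref{eq:junction}), the functions
$U_i=\lambda_i-6s_iW$ vanish, together with their first derivatives, at the
vacuum values of $\phi$ on the branes. We assume that in the vacuum
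\begin{equation}\label{eq:stable}
 \bar\phi'\ne0\ \text{on }[0,L],\qquad U_{0,\phi\phi}>0,\qquad
 U_{1,\phi\phi}>0 .
\end{equation}
For a monotonic warp factor this is exactly the condition of Lesgourgues and
Sorbo \cite{ls}, which is necessary and sufficient for the absence of tachyonic
and massless scalar modes. Their boundary coefficients are
$g_-=\bar\Omega U_{0,\phi\phi}/2$ and $g_+=-\bar\Omega U_{1,\phi\phi}/2$.
Everything below also applies to the rigid potentials of \cite{gw,chm}. In that
case $U_i$ is omitted, and $\phi=\bar\phi$ on the branes replaces the scalar
junction condition.

We measure departures from the vacuum with
\begin{equation}
 \chi=A'+W(\phi),\qquad D=\phi'-3W_\phi(\phi).
\end{equation}
Together with $\gamma$, these are nonlinear versions of the gauge invariants of
\cite{cf}. On the branes,
\begin{equation}\label{eq:bc}
 \chi=-\frac{s_i}6(U_i+\rho_i),\qquad D=\frac{s_i}2U_{i,\phi}.
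\end{equation}

The black hole mass becomes a local quantity,
\begin{equation}\label{eq:mu}
 \mu(t,y)=r^4(K^2+W^2-A'^2)=r^4\left[K^2-\chi(A'-W)\right].
\end{equation}
Indeed $(\nabla r)^2=W^2r^2-\mu/r^2$, which is the AdSS metric function when
$W=1/l$ is constant. On a brane $K$ is the Hubble rate, and
eq.~(\ref{eq:bc}) gives
\begin{equation}
 K^2=\frac{s_iW}{3}(U_i+\rho_i)+\frac{(U_i+\rho_i)^2}{36}+\frac{\mu}{R_i^4}.
\end{equation}
With a scalar in the bulk $\mu$ is not conserved, so this familiar equation no
longer determines the expansion.

\section{Exact Cosmological Equations}\label{sec:exact}

The reduced Planck mass of the vacuum is given by $M^2=2\int\bar\Omega^2dy$. We
split $r$ into a scale factor and a warp factor while holding this mass fixed,
\begin{equation}\label{eq:norm}
 r=a(t)\,\Omega(t,y),\qquad 2\int\Omega^2d\ell=M^2,\qquad N=\nu\,\Omega .
\end{equation}
This is the Einstein frame normalization used for warped effective potentials
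\cite{douglas} and in averaging arguments for time-dependent compactifications
\cite{sw,rt}. It is important here that the lapse keeps an independent factor
$\nu(t,y)$, because this leaves us free to choose the slices. We require
\begin{equation}\label{eq:gauge}
 \Theta\equiv K+\tfrac12\kappa=\frac{H(t)}{\Omega},\qquad
 2\int\nu\,\Omega^2d\ell=M^2,\qquad b=e^{\eta(t)} .
\end{equation}
The first condition selects the slices, the second labels them, and the third
fixes $y$. By eq.~(\ref{eq:rules}),
$\frac d{dt}\int r^2d\ell=2\int N\Theta r^2d\ell=2H\int r^2d\ell$, so
$H=a_t/a$. The shift and $\eta_t$ are determined by
\begin{equation}\label{eq:shift}
 N\kappa=\eta_t-\partial_y\beta,\qquad \beta(0)=\beta(L)=0 .
\end{equation}

The slicing does not restrict the solutions near the vacuum. Displacing a
vacuum slice to $t=f(y)$, with $f'=0$ at the ends, changes $r\Theta$ at first
order by $(\bar\Omega^4f')'/2\bar\Omega^2$. This operator is invertible on
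functions of zero $\bar\Omega^2$-weighted mean. The implicit function theorem
then gives a slice of constant $r\Theta$ in any spacetime of our symmetry that
is sufficiently $C^2$-close to the vacuum.

To reduce the constraints we use $3K(K+\kappa)=3\Theta^2-\frac34\kappa^2$ and
the following consequence of eq.~(\ref{eq:W}):
\begin{equation}
 3A''+6A'^2+\tfrac12\phi'^2+V=3\chi'+12A'\chi-6\chi^2+\tfrac12D^2 .
\end{equation}
The slicing gives $\Theta'+A'\Theta=0$, which removes $H$ from
eq.~(\ref{eq:mom}). With $S\equiv\Pi^2+\frac32\kappa^2$, the constraints become
\begin{align}
 3(\Omega^4\chi)'&=3H^2\Omega^2-\tfrac12\Omega^4\left(S+D^2-12\chi^2\right),
 \label{eq:ham2}\\
 (\Omega^3\kappa)'&=\tfrac23\Omega^3\Pi\phi' .\label{eq:mom2}
\end{align}
Differentiating $\Theta=aH/r$ gives
$\dot\Theta=(H_t+H^2)/\nu\Omega^2-\Theta^2+\frac12\Theta\kappa$. The terms in
$\Theta\kappa$ then cancel in eq.~(\ref{eq:null}), which becomes an equation
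for the lapse,
\begin{equation}\label{eq:lapse}
 (\Omega^4\nu')'=2\Omega^2\left[H_t+H^2(1-\nu)\right]+\nu\Omega^4S,\qquad
 \nu'|_i=\frac{s_i}2\,\nu\,(\rho_i+p_i).
\end{equation}

Define the kinetic and potential energies of the bulk by
\begin{equation}
 \mathcal T=\int\Omega^4S\,d\ell,\qquad
 \mathcal V=\int\Omega^4D^2d\ell+\sum_i\Omega_i^4U_i .
\end{equation}
Integrating eqs.~(\ref{eq:ham2}) and (\ref{eq:lapse}) from one brane to the
other, we obtain
\begin{align}
 3M^2H^2&=\sum_i\Omega_i^4\rho_i+\mathcal T+\mathcal V
          -12\int\Omega^4\chi^2d\ell,\label{eq:friedmann}\\
 M^2H_t&=-\frac12\sum_i\nu_i\Omega_i^4(\rho_i+p_i)-\int\nu\Omega^4S\,d\ell .
          \label{eq:ray}
\end{align}
These Friedmann and Raychaudhuri equations hold wherever the slicing and $W$
are defined. They require neither that $\mu$ be small nor that $\nabla r$ be
spacelike, so a horizon may lie between the branes. In particular, $H$ cannot
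increase while the lapse is positive. It will play the part that the reduced
Hamiltonian plays in constant mean curvature slicings \cite{fm}.

We shall also need the remaining evolution equations. Substituting
$\phi'=D+3W_\phi$ and $A'=\chi-W$ into eqs.~(\ref{eq:yy})--(\ref{eq:kg}) gives
\begin{align}
 \dot\Pi+(3K+\kappa)\Pi&=\frac{(\nu\Omega^4D)'}{\nu\Omega^4}
    +3W_{\phi\phi}D+3W_\phi(4\chi+\gamma),\label{eq:Pidot}\\
 \tfrac32\left[\dot\kappa+(3K+\kappa)\kappa\right]&=3W_\phi D+\mathcal R,
    \label{eq:kdot}
\end{align}
where $\gamma=\nu'/\nu$ and
\begin{equation}\label{eq:R}
 \mathcal R=\tfrac12D^2-\Pi^2+6K(K+\kappa)-6\chi(A'-W)-3A'\gamma
 +\frac{3(\Omega^4\nu')'}{2\nu\Omega^4}.
\end{equation}

\section{Nonlinear Cosmology of the Stabilized Model}\label{sec:nonlinear}

Let $q=\phi-\bar\phi(y)$, and measure the excitation of the bulk by
\begin{equation}
 \xi^2=\eta^2+\int\left[q^2+(\partial_yq)^2+\Pi^2+\kappa^2\right]dy .
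\end{equation}
We write $f\lesssim g$ or $f=O(g)$ if $|f|\le cg$, with a constant $c$ that
depends only on the potentials, the vacuum and the $\omega_j$. It never depends
on $t$, $y$ or the initial data. We write $f\asymp g$ if $g/c\le f\le cg$. For
example, $q=O(\xi)$. We also set $\rho=\rho_0+\rho_1$. A star denotes an
initial value, and we scale $\vec x$ so that $a_*=1$.

\subsection{Stability of the Hierarchy}\label{sec:stability}

Consider a slice with $H>0$ and
\begin{equation}\label{eq:region}
 \xi+\|\chi\|_\infty\le\delta ,
\end{equation}
where $\delta$ is a small fixed number. On it $U_i\ge0$, so
eq.~(\ref{eq:bc}) gives $\rho\lesssim\delta$. Integrating
$\Omega'/\Omega=\chi-W(\phi)$ and using the normalization (\ref{eq:norm}) gives
\begin{equation}\label{eq:Omega}
 \Omega=\bar\Omega+O(\xi+\|\chi\|_\infty).
\end{equation}

We first show that the bulk energy controls $\xi$. Since
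$\phi'=q'+3e^{-\eta}W_\phi(\bar\phi)$,
\begin{equation}\label{eq:Dlin}
 D=q'-3W_{\phi\phi}\,q-3W_\phi\,\eta+O(q^2+\eta^2).
\end{equation}
Put $q=f\,\partial_y\bar\phi$. The part of $D$ linear in $(q,\eta)$ is then
$(\partial_yf-\eta)\,\partial_y\bar\phi$. By eq.~(\ref{eq:stable}), the
quadratic part of $\mathcal V$ is comparable to
\begin{equation}
 f(0)^2+f(L)^2+\int(\partial_yf-\eta)^2dy .
\end{equation}
This controls $\eta$, because $L\eta=f(L)-f(0)-\int(\partial_yf-\eta)\,dy$. It
therefore also controls $\partial_yf$ and $f$ in $L^2$. The rest of
$\mathcal V$ is smaller by a factor $O(\delta)$, and so
\begin{equation}\label{eq:coercive}
 \mathcal T+\mathcal V\asymp\xi^2 .
\end{equation}

Equation (\ref{eq:friedmann}) now gives
$H^2\lesssim\xi^2+\rho+\|\chi\|_\infty^2$. Integrating eq.~(\ref{eq:ham2}) from
$y=0$ gives the same bound for $\|\chi\|_\infty$. For small $\delta$ the
quadratic term can be absorbed, so $\chi=O(\xi^2+\rho)$. The negative term in
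eq.~(\ref{eq:friedmann}) is thus $O(\delta(\xi^2+\rho))$, and we conclude that
\begin{equation}\label{eq:bounds}
 H^2\asymp\xi^2+\rho,\qquad \chi=O(H^2),\qquad
 \Omega=\bar\Omega+O(\xi+H^2).
\end{equation}
By eq.~(\ref{eq:mom2}) the total variation of $\Omega^3\kappa$ is $O(\xi)$. Its
$L^2$ norm is also $O(\xi)$, so $\kappa=O(\xi)$ and $K=O(H)$ pointwise.

Next regard eq.~(\ref{eq:lapse}) as a linear problem for the function $\nu$ and
the number $H_t+H^2$. It is homogeneous except for the condition that $\nu$
have $\Omega^2$-weighted mean one. Integrating it bounds $H_t+H^2$ by a
multiple of $H^2\|\nu\|_\infty$, and hence
\begin{equation}
 \|\nu'\|_\infty+\|(\Omega^4\nu')'\|_1\lesssim H^2\|\nu\|_\infty .
\end{equation}
For small $\delta$ a solution with mean zero must therefore vanish. By the
Fredholm alternative there is a unique solution with mean one. For this
solution, using also eqs.~(\ref{eq:shift}) and (\ref{eq:R}),
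\begin{equation}\label{eq:lapsebounds}
 \nu=1+O(H^2),\qquad \gamma=O(H^2),\qquad \beta=O(\xi),\qquad
 \|\mathcal R\|_1\lesssim H^2 .
\end{equation}
The lapse is positive, so eq.~(\ref{eq:ray}) gives
\begin{equation}\label{eq:monotone}
 0\le-H_t\lesssim H^2 .
\end{equation}

Suppose now that the initial data satisfy
\begin{equation}\label{eq:data}
 H_*>0,\qquad \xi_*+\|\chi_*\|_\infty\le\epsilon ,
\end{equation}
with $\epsilon<\delta$. For as long as eq.~(\ref{eq:region}) holds, we have
$\xi+\|\chi\|_\infty\lesssim H\le H_*\lesssim\sqrt\epsilon$. We fix $\epsilon$
so small that this bound is below $\delta/2$. By continuity the solution then
never leaves the region (\ref{eq:region}). Moreover, $1/H$ grows at most
linearly by eq.~(\ref{eq:monotone}). Thus $H$ stays positive, and $a\to\infty$
if the solution lasts forever.

\subsection{Existence for All Time}\label{sec:existence}

The free data are $(q,\Pi,\eta,\kappa(0),a)$. To see that they determine the
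other fields, take a trial function $\chi$ in a small ball of $C^0$. It fixes
$\Omega$ as in eq.~(\ref{eq:Omega}), then $\kappa$ and $\rho_i$ by
eqs.~(\ref{eq:mom2}) and (\ref{eq:fluids}), and then $H^2$ by
eq.~(\ref{eq:friedmann}). Integrating eq.~(\ref{eq:ham2}) from the UV boundary
value (\ref{eq:bc}) returns a new $\chi$. This satisfies the IR boundary
condition because of the choice of $H^2$.

The new $\chi$ is $O(\xi^2+\rho+\|\chi\|_\infty^2)$, and its derivative with
respect to the trial function is $O(\xi^2+\rho+\|\chi\|_\infty)$. The map is
thus a contraction, with a unique fixed point that depends smoothly on the free
data. By eq.~(\ref{eq:bounds}), $H^2>0$ except in the vacuum, and we take the
positive root. Equations (\ref{eq:lapse}) and (\ref{eq:shift}) then fix $\nu$
and $\beta$.

The numbers $a$, $\eta$ and $\kappa(0)$ obey ordinary differential equations,
namely $a_t=aH$ and eqs.~(\ref{eq:shift}) and (\ref{eq:kdot}). For
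$w_\pm=\Pi\pm\phi'$, eqs.~(\ref{eq:rules}) and (\ref{eq:kg}) give
\begin{equation}\label{eq:transport}
 \dot w_\pm\mp w_\pm'=\left(\pm\frac{N'}N-\kappa\right)w_\pm
 +3(A'\phi'-K\Pi)-V_\phi .
\end{equation}
On the branes $w_+-w_-=s_i\lambda_{i,\phi}$, or $w_++w_-=0$ in the rigid case.
We take the initial $w_\pm$ to be $C^1$ and to satisfy this condition and its
first time derivative, as a classical solution must.

The characteristic speeds $-\beta\mp N/b$ are bounded and bounded away from
zero. The speeds and the coefficients $N$, $N'$, $\kappa$, $K$, $A'$ are locally
Lipschitz functionals of the free data in the supremum norm. By
eqs.~(\ref{eq:shift}) and (\ref{eq:ham2})--(\ref{eq:lapse}), their $y$
derivatives are bounded whenever $w_\pm$ are. The usual iteration along
characteristics is therefore bounded in $C^1$ and contracts in $C^0$ for a
short time. It gives a unique solution, which continues as long as
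$\|w_\pm\|_{C^1}$ stays finite.

This is a solution of all the Einstein equations. Indeed, the full evolution
equations define a first-order variation of all the fields on a slice. That
variation preserves the constraints, by the Bianchi identity. It preserves the
junction condition for $A'$, as noted below eq.~(\ref{eq:fluids}), and it
preserves the gauge, by the lapse and shift equations. The actual time
derivative of the reconstructed fields has the same properties and the same
free components. The linearized contraction has a unique fixed point, so the
two agree.

Finally, $\|w_\pm\|_{C^1}$ cannot diverge in finite time. By section
\ref{sec:stability}, the right side of eq.~(\ref{eq:transport}) is affine in
$w_\pm$ with bounded coefficients. A characteristic is reflected finitely often
in a finite time, so Gronwall's inequality bounds $w_\pm$ on every finite
interval. The $y$ derivatives of the coefficients are then bounded too.
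Differentiating eq.~(\ref{eq:transport}) in $y$, and its boundary condition in
$t$, gives a system of the same type for $\partial_yw_\pm$, and the same
argument applies. All data satisfying eq.~(\ref{eq:data}) therefore have a
solution for all future $t$.

\subsection{A Virial Relation}

Equation (\ref{eq:ray}) shows that the expansion drains only the kinetic energy
of the bulk. To find how the total energy redshifts, we need to know how it is
shared between $\mathcal T$ and $\mathcal V$. Define
\begin{equation}
 Q=2\int\Omega^3\left(\Pi q+\tfrac32\kappa\eta\right)d\ell=O(\xi^2).
\end{equation}
We differentiate $a^3Q$ using eq.~(\ref{eq:rules}), with
$\dot q=\Pi+\beta\,\partial_y\bar\phi/N$ and
$\dot\eta=\kappa+\partial_y\beta/N$. The momentum constraint (\ref{eq:mom2})
gives
$\frac32\int\Omega^3\kappa\,\partial_y\beta\,d\ell
=-\int\Omega^3\beta\,\Pi\,\partial_y\phi\,d\ell$,
so the shift terms combine into one that is cubic in the excitation. Inserting
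eqs.~(\ref{eq:Pidot}) and (\ref{eq:kdot}), and integrating by parts with
eq.~(\ref{eq:bc}), we find the exact identity
\begin{align}
 Q_t+3HQ={}&2\int\nu\Omega^4S\,d\ell
 -2\int\nu\Omega^4D\left(q'-3W_{\phi\phi}q-3W_\phi\eta\right)d\ell
 -\sum_i\nu_i\Omega_i^4\,q\,U_{i,\phi}\nonumber\\
 &-2\int\Omega^3\beta\,\Pi\,\partial_yq\,d\ell
 +2\int\nu\Omega^4\left[3W_\phi(4\chi+\gamma)\,q+\mathcal R\,\eta\right]d\ell .
\end{align}
By eq.~(\ref{eq:Dlin}), the factor multiplying $D$ equals $D+O(\xi^2)$. On the
branes, $qU_{i,\phi}=2U_i+O(\xi^3)$. Since $\xi\lesssim H$,
eqs.~(\ref{eq:bounds}) and (\ref{eq:lapsebounds}) show that the second line,
the term $3HQ$, and the effect of setting $\nu=1$ are all $O(\xi H^2)$. Hence
\begin{equation}\label{eq:virial}
 Q_t=2\mathcal T-2\mathcal V+O(\xi H^2).
\end{equation}
We have used no mode expansion or time average, so resonances within the
Kaluza-Klein tower do not affect this relation.

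\subsection{The Friedmann Law}

Let $\alpha=\ln a$ and $\Delta=H^2(\xi+H^2)\lesssim H^3$. A four-dimensional
cosmologist would assign to the brane fluids the density
\begin{equation}\label{eq:varrho}
 \varrho=\sum_j\varrho_j,\qquad
 \varrho_j=n_j\,\bar\Omega_i^{\,1-3\omega_j}\,a^{-3(1+\omega_j)} ,
\end{equation}
where $i$ is the brane carrying fluid $j$. By eq.~(\ref{eq:bounds}),
$\Omega_i^4\rho_{(j)}=\varrho_j+O(\Delta)$. Equations (\ref{eq:friedmann}) and
(\ref{eq:ray}) then say that the excess $X=3M^2H^2-\varrho$ satisfies
\begin{equation}
 X=\mathcal T+\mathcal V+O(\Delta),\qquad
 \frac{dX}{d\alpha}=-6\mathcal T+O(\Delta).
\end{equation}
Following the method of corrected energies \cite{am}, we set
$Y=X+\frac32HQ=X+O(\Delta)$. Since $d(HQ)/d\alpha=Q_t+QH_t/H$,
eqs.~(\ref{eq:monotone}) and (\ref{eq:virial}) give
\begin{equation}\label{eq:Y}
 Y=\mathcal T+\mathcal V+O(\Delta),\qquad
 \frac{dY}{d\alpha}=-3Y+O(\Delta).
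\end{equation}
Thus $d(a^3Y)/d\alpha=O((aH)^3)$. It remains to show that these errors do not
accumulate, even if the expansion passes from deceleration to acceleration.

For this purpose consider
\begin{equation}
 J=-a^2\Big[Y+\sum_j\operatorname{sgn}(1+3\omega_j)\,\varrho_j\Big].
\end{equation}
We have $J=O((aH)^2)$. Because no $\omega_j$ equals $-1/3$,
eqs.~(\ref{eq:coercive}), (\ref{eq:bounds}) and (\ref{eq:Y}) also give
\begin{equation}
 \frac{dJ}{d\alpha}
 =a^2\Big[\mathcal T+\mathcal V+\sum_j|1+3\omega_j|\,\varrho_j+O(H^3)\Big]
 \asymp(aH)^2 .
\end{equation}
Let $\alpha_c$ be the zero of the increasing function $J$. We take $\alpha_c=0$
if $J$ is always positive, and $\alpha_c=\infty$ if it is always negative.

Fix $\alpha$, and let $I$ be the interval between $\alpha$ and $\alpha_c$.
Since $J$ does not change sign on $I$, and $|J|$ is largest at $\alpha$,
\begin{equation}
 \int_I(aH)^2\lesssim|J(\alpha)|\lesssim(aH)^2\big|_\alpha .
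\end{equation}
Equation (\ref{eq:monotone}) gives $d(aH)^2/d\alpha=O((aH)^2)$, and integrating
this over $I$ shows that $\sup_IaH\lesssim(aH)|_\alpha$. Combining the two
bounds,
\begin{equation}
 \int_I(aH)^3\lesssim(aH)^3\big|_\alpha .
\end{equation}
Let $\mathcal C$ be the value of $a^3Y$ at $\alpha_c$. If $\alpha_c=\infty$,
the limit exists by the last estimate. Then $Y=\mathcal Ca^{-3}+O(H^3)$ at all
times. If $\mathcal C$ is negative, the inequality $\mathcal T+\mathcal V\ge0$
forces $\mathcal Ca^{-3}=O(H^3)$, and we may replace $\mathcal C$ by zero.

We have arrived at the main result. {\it For every vacuum satisfying
eq.~(\ref{eq:stable}) and every set of equations of state allowed by
eq.~(\ref{eq:fluids}), there is an $\epsilon>0$ such that all classical initial
data obeying eq.~(\ref{eq:data}) evolve and expand forever. Uniformly in time
and in the data,}
\begin{equation}\label{eq:main}
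 3M^2H^2=\varrho(a)+\frac{\mathcal C}{a^3}+O(H^3),\qquad
 \frac{R_1}{R_0}=\bar\Omega_1\left[1+O(H)\right],\qquad \xi=O(H),
\end{equation}
{\it where $H$ is nonincreasing and
$\mathcal C=(\mathcal T+\mathcal V)_*+O(H_*^3)$ is a nonnegative constant.}
Unless there is a fluid with $\omega_j=-1$, it follows that $H\to0$ and that
the bulk relaxes to the vacuum.

For weak backreaction and a large hierarchy, $M^2\simeq l/8\pi G_5$ and
$\varrho\simeq\rho_0+\bar\Omega_1^4\rho_1$. The first term of
eq.~(\ref{eq:main}) is then the Friedmann law of \cite{csaki,cf,chm}.

\subsection{The Fate of the Black Hole Mass}

When all $\omega_j\ge0$ the estimate can be sharpened. In this case
$\alpha_c=\infty$, and eq.~(\ref{eq:main}) gives $H^2\lesssim H_*^2a^{-3}$.
Hence $m^2\equiv\sup a^3|Y|$ is finite. The first relation in
eq.~(\ref{eq:Y}) implies $\xi^2\lesssim|Y|+H^4$, so
\begin{equation}
 a^3\Delta\lesssim H_*^2\,(m+H_*^2)\,a^{-3/2}.
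\end{equation}
Integrating the second relation from $a=1$ gives
$m^2\lesssim\xi_*^2+H_*^4+H_*^2m$, that is, $m\lesssim\xi_*+H_*^2$. Integrating
it to infinity then gives, with $\Delta_*=H_*^2(\xi_*+H_*^2)$,
\begin{equation}\label{eq:sharp}
 3M^2H^2=\varrho(a)+\frac{\mathcal C}{a^3}+O\big(\Delta_*a^{-9/2}\big),\qquad
 \mathcal C=(\mathcal T+\mathcal V)_*+O(\Delta_*).
\end{equation}
The bulk therefore contributes no term proportional to $a^{-4}$, at order
$\mu$, at order $\mu^2$, or at any higher order.

This conclusion does not depend on our definition of $a$. An observer on brane
$i$ measures the scale factor $R_i=a\bar\Omega_i[1+O(H)]$ and the proper time
$d\tau_i=\bar\Omega_i[1+O(H)]\,dt$. Define $H_4(a)$ by
$3M^2H_4^2=\varrho+\mathcal Ca^{-3}$. Then $1/H=1/H_4+O(1)$, and the measured
relation between age and scale factor is
\begin{equation}
 \frac{\tau_i}{\bar\Omega_i}
 =\int_1^{R_i/\bar\Omega_i}\frac{d\tilde a}{\tilde a\,H_4(\tilde a)}
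 +O(1+\ln a).
\end{equation}
In a universe of dust and radiation, an additional $a^{-4}$ term in $H_4^2$
would change the integral by an amount growing at least as fast as $a^{1/2}$.
The logarithmic error excludes this.

The mass $\mu$ nevertheless leaves a trace. By eqs.~(\ref{eq:mu}) and
(\ref{eq:bounds}), $\sup_y|\mu_*|\lesssim H_*^2$. For empty branes
eq.~(\ref{eq:main}) therefore gives
\begin{equation}
 H^2=\frac{H_*^2}{a^3}\left[1+O(H_*)\right],\qquad
 \sup_y|\mu_*|\lesssim\mathcal C .
\end{equation}
The effect of the initial mass is at least {\it linear} in $\mu_*$, and it
decays more slowly than dark radiation would have.

We can now interpret the cancellation found in \cite{chm}. The integration
function $c(t)$ of that work enters $g^{rr}$ through the combination
$\mu+c/l^2$, and it is fixed by requiring a constant hierarchy. That
requirement selects the solution in which the bulk modes are not excited. In
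our notation such data have $\xi_*\lesssim H_*^2$. Both $\mathcal C$ and the
remainder in eq.~(\ref{eq:sharp}) are then $O(H_*^4)$, the order of the
$\rho^2$ corrections computed in \cite{cv}. For general data the bulk mass is
not tied to the brane densities, and the energy in the bulk modes survives as
dust.

\section{Conclusions}\label{sec:concl}

We have obtained two results. The first is that, in the slicing
(\ref{eq:gauge}), two-brane cosmology obeys exact Friedmann and Raychaudhuri
equations. Near a stable vacuum the Hubble rate both bounds the excitation of
the bulk and decreases with time. The linear stability criterion of \cite{ls}
thereby becomes a nonlinear one, for any strength of the scalar backreaction.

The second is that the four-dimensional Friedmann law holds for all future
time, with a uniform error bound and a single constant $\mathcal C$ recording
the initial state of the bulk. Stabilization removes dark radiation without any
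assumption that the radion is frozen, and a pressureless component takes its
place.

The analysis is classical and assumes flat, homogeneous and isotropic
three-spaces, with separately conserved brane fluids. Decays of the bulk modes
into brane particles would deplete the new component. We have not computed the
threshold $\epsilon$, which depends on the vacuum. Some threshold is to be
expected, since rapid expansion can destabilize the radion \cite{fk}. In
particular, eq.~(\ref{eq:main}) is not established when a horizon approaches
the IR brane, as it does in the high-temperature phase \cite{cnr}. Equations
(\ref{eq:friedmann}) and (\ref{eq:ray}) remain valid there wherever the slicing
and the superpotential exist, and may help to locate the boundary between the
two behaviors.

\end{document}
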